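\documentclass[11pt]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie g}
\newcommand{\h}{\lie h}
\newcommand{\n}{\lie n}
\newcommand{\m}{\lie m}
\newcommand{\lr}{\lie r}
\newcommand{\lu}{\lie u}
\newcommand{\lk}{\lie k}
\newcommand{\U}{\mathbf U}
\newcommand{\fA}{\mathbf A}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\G}{\textup{(G)}}
\newcommand{\Go}{\textup{(G$_0$)}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dive}{div}
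\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Finiteness criteria for Weyl modules of map Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a finite-dimensional simple Lie superalgebra over an algebraically closed field of characteristic zero, and let $A$ be an infinite-dimensional, finitely generated commutative algebra. For every triangular decomposition of $\g$ and every highest weight, we give necessary and sufficient conditions for a local Weyl module of $\g\otimes A$ to be finite dimensional, and for a global Weyl module to be finitely generated. For classical $\g$ and for $\tilde S(n)$, the answer depends only on the triangular decomposition. For $W(n)$, $S(n)$ and $H(n)$ it can also depend on the highest weight, and it is decided by a finite system of linear equations in a spinor module. This completes, and at one point corrects, theorems of Bagci, Calixto and Macedo.
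\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The tensor product $\g\otimes A$ of a Lie superalgebra and a commutative algebra is called a map superalgebra. Current and loop superalgebras are the first examples. Finite-dimensional representations of map superalgebras are rarely semisimple, and their study relies on universal highest-weight modules, the Weyl modules.

For a simple Lie algebra $\g$, Weyl modules were introduced by Chari and Pressley \cite{CP} in the loop case, and were extended to more general $A$ in \cite{FL,CFK} and to equivariant map algebras in \cite{FMS}. Two facts underlie this theory when $A$ is finitely generated. Local Weyl modules are finite dimensional, and global Weyl modules are finitely generated over a commutative algebra $\fA_\lambda$ that acts on them from the right.

For superalgebras both facts can fail, depending on the triangular decomposition. Calixto, Lemay and Savage \cite{CLS} proved the first for basic classical $\g$, under a condition on the simple roots. Bagci, Calixto and Macedo \cite{BCM} considered all simple $\g$ other than $\lie q(n)$. They proved the second fact under a sufficient condition $(\lie C2)$, which requires all negative even roots, and also the lowest root, to belong to the reductive part of $\g$. They characterized finite dimensionality of local Weyl modules for basic classical $\g$. For $\lie p(n)$ and Cartan type they stated one sufficient condition and a different necessary one. Later work treats local Weyl modules for $\lie q(n)$ \cite{Nay}, equivariant versions for basic classical $\g$ \cite{LN}, and irreducible modules \cite{CM}.

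Here we give necessary and sufficient conditions for both facts, for every simple $\g$, every triangular decomposition and every highest weight.

\subsection{Main results}

Let $\g$ be a finite-dimensional simple Lie superalgebra or $\lie{sl}(n,n)$, $n\ge2$. Let $\lr$ be its reductive part, and let $\n^+$ be the positive part of a triangular decomposition. We use two conditions:
\begin{itemize}
\item[\G] $\lr$ and $\n^+$ generate the Lie superalgebra $\g$;
\item[\Go] $\lr$ and $\n^+_{\bar0}$ generate the Lie algebra $\g_{\bar0}$.
\end{itemize}
In Section~\ref{S:tri} we express them as linear inequalities (Table~\ref{table}). Condition $(\lie C2)$ implies both, and \Go{} can fail only for $W(n)$, $S(n)$ and $H(n)$.

Section~\ref{S:kac} concerns the generalized Kac modules $K(\lambda)$, which are the Weyl modules for $A=\Bbbk$. Write $X^+$ for the set of $\lambda$ with $K(\lambda)\ne0$. Proposition~\ref{prop:allkac} and Theorem~\ref{thm:spin} give the following.

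\begin{thm*}
All the modules $K(\lambda)$ are finite dimensional if and only if \Go{} holds. If \Go{} fails, then $K(\lambda)$ is infinite dimensional if and only if one of at most two explicit finite linear systems, with unknowns in a spinor module, has a nonzero solution.
\end{thm*}

Now let $A$ be finitely generated and infinite dimensional. Our result on global Weyl modules is Theorem~\ref{thm:global}.

\begin{thm*}
For $\lambda\in X^+$, the global Weyl module $W_A(\lambda)$ is a finitely generated $\fA_\lambda$-module if and only if \G{} holds and $K(\lambda)$ is finite dimensional.
\end{thm*}

Our result on local Weyl modules is Theorem~\ref{thm:local}. In it, $\ev_\m\colon A\to\Bbbk$ is the evaluation at a maximal ideal $\m$.

\begin{thm*}
Suppose that the local Weyl module $W_A^\loc(\psi)$ is nonzero.
\begin{enumerate}
\item If \G{} fails, then it is infinite dimensional.
\item If \G{} and \Go{} hold, then it is finite dimensional.
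\item If \G{} holds and \Go{} fails, then it is finite dimensional if and only if $\psi=\sum_i\lambda_i\otimes\ev_{\m_i}$ for distinct maximal ideals $\m_i$, with every $K(\lambda_i)$ finite dimensional.
\end{enumerate}
\end{thm*}

For basic classical $\g$ the last theorem recovers \cite[Theorem~8.13(1),(2)]{BCM}, and for $\lie q(n)$ it is a variant of the finiteness result of \cite{Nay}. Case (3) shows that the sufficient condition in \cite[Theorem~8.13(3)]{BCM} needs an additional hypothesis; see Example~\ref{ex:counter}.

For $W(n)$ we solve the linear systems of case (3) completely (Proposition~\ref{prop:W}). For $S(n)$ and $H(n)$ they decide each given weight, but we have no closed formula covering all triangular decompositions at once. Example~\ref{ex:S} solves a family for $S(n)$ in which $K(m\omega_k)$ is finite dimensional exactly when $m\le2$.

\section{Preliminaries}

The ground field $\Bbbk$ is algebraically closed of characteristic zero. The letters $A$ and $B$ denote finitely generated commutative associative unital algebras. The superalgebra $\g$ is either $\lie{sl}(n,n)$ with $n\ge2$, or is finite dimensional and simple with $\g_{\bar1}\ne0$. We use the notation of \cite{Kac77,BCM} for these superalgebras.

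We say that $\g$ is of \emph{graded Cartan type} if it is $W(n)$ with $n\ge3$, $S(n)$ with $n\ge4$, or $H(n)$ with $n\ge5$. (The superalgebras $W(2)$, $S(3)$ and $H(4)$ are classical.) We call $\g$ \emph{graded} if it is of graded Cartan type, basic classical of type I, $\lie{sl}(n,n)$ or $\lie p(n)$. It then has a standard grading $\g=\bigoplus_{k\ge-1}\g_k$, and we write $\g_{>0}$, $\n^+_{>0}$ and so on for sums of graded components.

The reductive part $\lr$ is $\g_0$ in Cartan type, including $\tilde S(n)$, and is $\g_{\bar0}$ otherwise. Put $\lr'=[\lr,\lr]$ and fix a Cartan subalgebra $\h$ of $\lr$. Roots are the nonzero weights of $\h$ in $\g$. When $\g$ is graded, the degree is recorded as part of the weight, as in \cite{Ser}. A \emph{triangular decomposition} is given by a homomorphism $\eta$ from the root lattice to $\mathbb R$ that vanishes on no root. A root $\beta$ is positive if $\eta(\beta)>0$, and $\n^\pm$ is the sum of the positive, respectively negative, root spaces. Then $\g=\n^-\oplus\h\oplus\n^+$, except that for $\lie q(n)$ the zero weight space also has an odd part.

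Put $\n_0^\pm=\n^\pm\cap\lr$. For each simple root $\alpha$ of $\lr$, let $h_\alpha$ be its coroot and $f_\alpha\in\n_0^-$ a root vector of weight $-\alpha$. Let $P^+\subseteq\h^*$ be the set of dominant integral weights of $\lr$, and $L_0(\lambda)$ the irreducible $\lr$-module of highest weight $\lambda\in P^+$.

\begin{defn}[Weyl modules; cf.\ {\cite[4.1, 5.5, 8.1]{BCM}}]
For $\lambda\in P^+$, the \emph{global Weyl module} $W_A(\lambda)$ is the $\g\otimes A$-module generated by an even vector $w$ with defining relations
\begin{equation}\label{eq:rel}
(\n^+\otimes A)w=0,\qquad hw=\lambda(h)w\quad(h\in\h),\qquad f_\alpha^{\lambda(h_\alpha)+1}w=0\quad(\alpha\text{ simple}).
\end{equation}
For $\psi\in(\h\otimes A)^*$ with $\psi|_\h=\lambda$, the \emph{local Weyl module} $W_A^\loc(\psi)$ is its quotient by the relations $xw=\psi(x)w$, $x\in\h\otimes A$. The \emph{generalized Kac module} is $K(\lambda)=W_\Bbbk(\lambda)$, and $X^+=\{\lambda\in P^+\mid K(\lambda)\ne0\}$.
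\end{defn}

These modules are locally finite over $\lr$. In any such module, the last relation in \eqref{eq:rel} follows from the other two. Hence $(uw)\cdot a=uaw$ defines a right action of $\U(\h\otimes A)$ on $W_A(\lambda)$. It factors through $\fA_\lambda$, the quotient of $\U(\h\otimes A)$ by the annihilator of $w$, and
\begin{equation}\label{eq:fibre}
W_A^\loc(\psi)\cong W_A(\lambda)\otimes_{\U(\h\otimes A)}\Bbbk_\psi .
\end{equation}
Local Weyl modules for semisimple Lie algebras are finite dimensional (\cite[Theorem~2]{CFK}, \cite[Theorem~5.10]{FMS}). Applying this to $\lr'$, we get
\begin{equation}\label{eq:even}
\dim\U(\lr\otimes A)w<\infty\quad\text{in }W_A^\loc(\psi).
\end{equation}

We will need two elementary lemmas on coinvariants.

\begin{lemma}\label{lem:odd}
Let $\lie N$ be a finite-dimensional nilpotent Lie superalgebra and $M$ an $\lie N$-module. If $M/\lie NM$ is finite dimensional, then so is $M/\lie N_{\bar0}M$.
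\end{lemma}

\begin{proof}
The right module $E=\U(\lie N)/\lie N_{\bar0}\U(\lie N)$ is finite dimensional. Even elements of $\lie N$ kill its generator and are $\ad$-nilpotent, so they act nilpotently on $E$. So do odd elements, because $2y^2=[y,y]$. By Engel's theorem for Lie superalgebras \cite{Sch}, all composition factors of $E$ are trivial. Thus $M/\lie N_{\bar0}M=E\otimes_{\U(\lie N)}M$ has dimension at most $\dim E\cdot\dim M/\lie NM$.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $\lie l$ be a finite-dimensional nilpotent $\mathbb Z$-graded Lie algebra, and $\lie i\subseteq[\lie l,\lie l]$ a graded ideal lying in positive degrees. Let $M$ be a graded $\lie l$-module whose degrees are bounded below. If $M/\lie iM$ is finite dimensional, then so is $M$.
\end{lemma}

\begin{proof}
We induct on $\dim\lie i$. If $\lie i\ne0$, it contains a homogeneous $z\ne0$ that is central in $\lie l$. By induction $M/zM$ is finite dimensional, so $M$ is a finitely generated graded $\Bbbk[z]$-module. On the finite-dimensional $\lie l$-module $M/(z-1)M$, the element $z$ acts as the identity. It also has trace zero, since $z\in[\lie l,\lie l]$. Hence $M=(z-1)M$, and $M$ is a torsion $\Bbbk[z]$-module.
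\end{proof}

\section{Triangular decompositions}\label{S:tri}

We recall some facts from \cite{Kac77}. A graded $\g$ is generated by $\g_{-1}\oplus\g_0\oplus\g_1$, and the $\lr$-module $\g_{-1}$ is irreducible. In the classical cases $\g_1$ is also irreducible, and $\g_{\ge2}=0$.

The superalgebra $W(n)$ consists of the superderivations of the exterior algebra $\Lambda$ on $\xi_1,\dots,\xi_n$. The element $\xi_{i_0}\cdots\xi_{i_k}\partial_j$ has degree $k$ and weight $\e_{i_0}+\dots+\e_{i_k}-\e_j$. The divergence $\dive\sum p_i\partial_i=\sum(-1)^{|p_i|}\partial_ip_i$ satisfies
\begin{equation}\label{eq:div}
\dive[x,y]=x(\dive y)-(-1)^{|x||y|}y(\dive x).
\end{equation}
Its kernel is $S(n)$, and it maps $W(n)_k$ onto $\Lambda^k$ for $0\le k\le n-1$. The $\lie{sl}(n)$-module $S(n)_k$ is irreducible with highest weight $\e_1+\dots+\e_{k+1}-\e_n$ for $k\le n-2$, and is zero for larger $k$.

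Finally, $H(n)_k\cong\Lambda^{k+2}$ for $-1\le k\le n-3$, with the Poisson bracket. This $\lie{so}(n)$-module is irreducible unless $n=2(k+2)$, when it is the sum of two nonisomorphic irreducible modules.

In graded Cartan type, put $\lu=\g_2\oplus\g_4\oplus\cdots$, so that $\g_{\bar0}=\lr\ltimes\lu$ and $[\lr,\lu]=\lu$. The $\lr'$-module $\g_2$ is multiplicity free. Let $\Gamma$ be the set of its highest weights; it has one or two elements.

\begin{lemma}\label{lem:u}
In graded Cartan type, $[\g_2,\g_{k-2}]=\g_k$ for every even $k\ge4$. In particular $[\lu,\lu]=(\g_{\ge3})_{\bar0}$.
\end{lemma}

\begin{proof}
Put $p=\xi_4\cdots\xi_{k+1}$. If $k\le n-2$, then
\[
[\,p(\xi_1\partial_1-\xi_n\partial_n),\ \xi_1\xi_2\xi_3\partial_n]=2p\,\xi_1\xi_2\xi_3\partial_n\ne0,
\]
so the irreducible module $S(n)_k$ equals $[S(n)_2,S(n)_{k-2}]$. For $W(n)$ and $k\le n-1$, choose $y\in\g_{k-2}$ with $\dive y=p$. Then $\dive[\xi_1\xi_2\xi_3\partial_4,y]\ne0$ by \eqref{eq:div}, which accounts for the irreducible quotient $\Lambda^k$. For $H(n)$, use orthonormal generators. A monomial of degree $k+2\le n-1$ omits some $\xi_j$. If we write it as $qq'$ with $\deg q=3$, then it is a nonzero multiple of $\{q\xi_j,\xi_jq'\}$.
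\end{proof}

We describe $\eta$ by coordinates. For $W(n)$ and $S(n)$, put $a_i=\eta(\e_i)$, numbered so that $a_1>\dots>a_n$. For $\lie p(n)$, the roots of $\g_1$ are $\e_i+\e_j$ ($i\le j$) and those of $\g_{-1}$ are $-\e_i-\e_j$ ($i<j$); we define $a_1>\dots>a_{n+1}$ in the same way. For $H(n)$, there are real numbers $d$ and $a_1\ge\dots\ge a_n$, with $a_{n+1-i}=-a_i$, such that the values of $\eta$ on $\g_k$ are $a_{i_1}+\dots+a_{i_{k+2}}-kd$ for $i_1<\dots<i_{k+2}$.

\begin{table}[ht]
\begin{tabular}{lll}
\toprule
$\g$ & \G & \Go\\
\midrule
type II, $\lie q(n)$, $\tilde S(n)$ & always & always\\
type I, $\lie{sl}(n,n)$ & $\n^+_{\bar1}\ne\g_{1},\g_{-1}$ & always\\
$\lie p(n)$ & $a_1>0>a_n+a_{n+1}$ & always\\
$W(n)$ & $a_1>0>a_n$ & $a_1+a_2>0$\\
$S(n)$ & $a_n<0<a_1+a_2-a_n$ & $a_1+a_2+a_3>a_n$\\
$H(n)$, $n\ne6,8$ & $-a_1<d<a_1+a_2+a_3$ & $2d<a_1+a_2+a_3+a_4$\\
$H(6)$ & $-a_1<d<a_1+a_2-a_3$ & $2d<a_1+a_2$\\
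$H(8)$ & $-a_1<d<a_1+a_2+a_3$ & $2d<a_1+a_2+a_3-a_4$\\
\bottomrule
\end{tabular}
\medskip
\caption{}\label{table}
\end{table}

\begin{prop}\label{prop:table}
If $\g$ is not graded, then \G{} and \Go{} hold. If $\g$ is graded, then \G{} holds if and only if all highest weights of the $\lr$-modules $\g_{-1}$ and $\g_1$ are positive roots, and \Go{} holds if and only if all highest weights of $\g_2$ are positive roots. Thus these conditions are as listed in Table~\ref{table}.
\end{prop}

\begin{proof}
If $\g$ is not graded, then $\lr$ is semisimple and $\g$ is a sum of nontrivial irreducible $\lr$-modules. The highest weight of each is a nonzero, nonnegative rational combination of simple roots of $\lr$. So its highest-weight vector lies in $\n^+$, and both conditions follow.

Let $\g$ be graded. Positivity of the stated highest weights is sufficient, because $\g_{-1}\oplus\g_0\oplus\g_1$ generates $\g$ and $\g_2$ generates $\lu$. If a summand of $\g_2$ has negative highest weight, then all its weights are negative. In that case $\lr$ and $\n^+_{\bar0}$ lie in the proper subalgebra of $\g_{\bar0}$ obtained by omitting this summand.

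If the highest weight of $\g_{-1}$ is negative, then $\lr+\n^+\subseteq\g_{\ge0}$. Suppose finally that a highest weight of $\g_1$ is negative. We exhibit a proper subalgebra containing $\lr+\n^+$.
\begin{itemize}
\item In the classical cases, take $\g_{\le0}$.
\item For $W(n)$ the highest weights are $\e_1$ and $\e_1+\e_2-\e_n$, so $a_1<0$. Then $\n^+\subseteq S(n)$; take $S(n)+\g_0$.
\item For $S(n)$ we get $a_2<0$, so all roots of $\g_{>0}$ are negative; take $\g_{\le0}$.
\item For $H(n)$ we get $d>a_1$. If $n\ne6$, then all roots of $\g_{>0}$ are negative; take $\g_{\le0}$. If $n=6$, then all roots of $\g_{\ge2}$ and of one summand of $\g_1$ are negative; take $\g_{\le0}+V$, where $V$ is the other summand. Here $[V,V]=0$, since as an $\lie{sl}(4)$-module $V$ is $S^2\Bbbk^4$ or its dual, and $S^2V$ does not contain the adjoint module $\g_2$.\qedhere
\end{itemize}
\end{proof}

\section{Generalized Kac modules}\label{S:kac}

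We first decide when all $K(\lambda)$ are finite dimensional. The next two lemmas allow finite-dimensional coefficients, for later use. The first is a simple case of the Fernando--Kac argument that locally finite elements form a subalgebra (see \cite{Fer} and \cite[Chapter~3]{Kac90}).

\begin{lemma}\label{lem:FK}
If \Go{} holds and $\dim B<\infty$, then every $W_B^\loc(\psi)$ is finite dimensional.
\end{lemma}

\begin{proof}
Let $N$ be the set of elements of $\g_{\bar0}\otimes B$ that act locally nilpotently both on $\g\otimes B$ and on $W_B^\loc(\psi)$. It contains $\n^+_{\bar0}\otimes B$ and each $f_\alpha$, as these are $\ad$-nilpotent and a power of each kills $w$. For $x,y\in N$ and $t\in\Bbbk$, the element $e^{t\ad x}y$ acts as $e^{tx}ye^{-tx}$, so it lies in $N$. Hence the span of $N$ is a subalgebra.

This subalgebra contains $\lr'$ and $\n_0^+\otimes B$, and therefore $\lr'\otimes B$. By \Go, the set $N$ and $\h\otimes B$ together span $\g_{\bar0}\otimes B$. So $\g_{\bar0}\otimes B$ has a basis of elements acting locally finitely, and the PBW theorem finishes the proof.
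\end{proof}

For a finite-dimensional local algebra $B$, we write $\m$ for its maximal ideal and $\ev$ for the map $B\to B/\m=\Bbbk$.

\begin{lemma}\label{lem:sing}
Let $\g$ be of graded Cartan type and let $B$ be finite dimensional and local. Let $\lie S\subseteq\g\otimes B$ be a subalgebra, graded by the root lattice, that contains $(\lr+\n^+_{\bar0})\otimes B$ but does not contain $\g_{\bar0}\otimes B$. Let $E$ be a finite-dimensional $\lie S$-module. Suppose $0\ne v\in E$ is killed by $\lie S^+=\lie S\cap(\n^+\otimes B)$ and is an eigenvector of $\h\otimes B$ with eigenvalue $\psi$. Let $\sigma$ be the sum of the weights of $(\n^+\otimes B)/\lie S^+$, with multiplicities. Then $W_B^\loc(\psi+\sigma\otimes\ev)$ is infinite dimensional.
\end{lemma}

\begin{proof}
The module $I=\ind_{\lie S}^{\g\otimes B}E$ is locally finite over $\lr$. Choose root vectors $y_1,\dots,y_q$ forming a basis of a complement of $\lie S^+$ in $\n^+\otimes B$. They are all odd. By the PBW theorem, $\U((\h+\n^+)\otimes B)v$ has a basis consisting of the vectors $y_{i_1}\cdots y_{i_k}v$, $i_1<\dots<i_k$, and it is graded by the root lattice.

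The vector $u=y_1\cdots y_qv$ spans the component on which $\eta$ is largest. It is therefore killed by $\n^+\otimes B$ and is an eigenvector of $\h\otimes B$. The eigenvalue is $\psi+\sigma\otimes\ev$, because $\h\otimes\m$ is $\ad$-nilpotent. So, up to parity, $u$ generates a quotient of $W_B^\loc(\psi+\sigma\otimes\ev)$. Finally, $I$ is free over $\Bbbk[z]$ for any even $z\notin\lie S$, so $u$ generates an infinite-dimensional module.
\end{proof}

\begin{prop}\label{prop:allkac}
All the modules $K(\lambda)$ are finite dimensional if and only if \Go{} holds. If \Go{} fails and $\sigma$ is the sum of the weights of $\n^+_{\bar1}$, then $K(\nu+\sigma)$ is infinite dimensional for every $\nu\in P^+$.
\end{prop}

\begin{proof}
Sufficiency is Lemma~\ref{lem:FK}. If \Go{} fails, apply Lemma~\ref{lem:sing} with $B=\Bbbk$, with $\lie S$ generated by $\lr$ and $\n^+_{\bar0}$, and with $E=L_0(\nu)$, on which $\lie S\cap\lu$ acts by zero.
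\end{proof}

\begin{rmk}
Every nonzero $K=K(\lambda)$ has a nonzero finite-dimensional quotient, so our $X^+$ is the set used in \cite{BCM}. By Lemma~\ref{lem:FK}, only graded Cartan type needs an argument. There $K/\g_{>0}K$ is nonzero and finite dimensional, and $K$ maps nontrivially to the finite-dimensional module coinduced from it from $\g_{\ge0}$ to $\g$.
\end{rmk}

\subsection{A spinor criterion}

For the rest of this section $\g$ is of graded Cartan type. Put $\lk=\n_0^-\oplus\g_{>0}$. For $\gamma\in\Gamma$, let $\chi_\gamma\in\g_2^*$ be a lowest-weight vector of weight $-\gamma$. The symmetric form $\chi_\gamma([x,y])$ on $\g_1$ is $\n_0^-$-invariant. Let $V_\gamma$ be the quotient of $\g_1$ by the radical of this form, and let $C_\gamma$ be the Clifford algebra of $V_\gamma$, with relations $\bar x\bar y+\bar y\bar x=\chi_\gamma([x,y])$.

Define an algebra homomorphism $\pi\colon\U(\lk)\to C_\gamma$ as follows. It sends $x\in\g_1$ to $\bar x$, equals $\chi_\gamma$ on $\g_2$, and vanishes on $\g_{\ge3}$. On $\n_0^-$ it is the composite $\n_0^-\to\lie{so}(V_\gamma)\subseteq C_\gamma$, so that $[\pi(f),\bar x]=\overline{[f,x]}$ and $\pi(f)$ is nilpotent. The \emph{spinor module} $S_\gamma$ is the direct sum of the (one or two) simple ungraded $C_\gamma$-modules. We regard it as a $\U(\lk)$-module through $\pi$, and we ignore parity in maps to $S_\gamma$.

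For $\lambda\in P^+$, let $F$ be the $\g_{\le0}$-module generated by $w$ with those relations \eqref{eq:rel} that lie in $\U(\g_{\le0})$. It is finite dimensional, being a quotient of $\Lambda(\g_{-1})\otimes L_0(\lambda)$. Put
\[
\tilde F=\ind_{\g_{\le0}}^\g F=\ind_{\n_0^-}^{\lk}F,\qquad Z=\U(\n^-_{-1})\,\n^+_{>0}\,w\subseteq\tilde F .
\]
The space $Z$ is also finite dimensional. So condition (c) below is a finite system of linear equations.

\begin{thm}\label{thm:spin}
For $\lambda\in P^+$, the following are equivalent.
\begin{enumerate}
\item[(a)] $K(\lambda)$ is infinite dimensional.
\item[(b)] $\Hom_{\U(\lk)}(K(\lambda),S_\gamma)\ne0$ for some negative root $\gamma\in\Gamma$.
\item[(c)] For some negative root $\gamma\in\Gamma$, there is a nonzero $\n_0^-$-linear map $F\to S_\gamma$ whose $\U(\lk)$-linear extension to $\tilde F$ vanishes on $Z$.
\end{enumerate}
\end{thm}

\begin{proof}
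Write $M=K(\lambda)$. It is a graded quotient of $\tilde F=\U(\g_{>0})\otimes F$.

(b)$\Rightarrow$(a). Some element of $\g_2$ acts as the identity on $S_\gamma$. If $M$ were finite dimensional, that element would act nilpotently on $M$, and every map $M\to S_\gamma$ would vanish.

(a)$\Rightarrow$(b). By Lemma~\ref{lem:trace}, $M/[\lu,\lu]M$ is infinite dimensional. By Lemmas~\ref{lem:u} and~\ref{lem:odd}, so is $\bar M=M/\g_{\ge3}M$. On $\bar M$ the action of $\g_2$ commutes with that of $\g_{>0}$, and $\bar M$ is a finitely generated graded module over the symmetric algebra of $\g_2$.

The annihilator of $\bar M$ in this algebra is a graded $\lr$-stable ideal. Hence the support of $\bar M$ is a nonzero closed cone in $\g_2^*$, stable under the simply connected group of $\lr'$. By Borel's fixed point theorem, the support contains a lowest-weight vector. Since $\g_2$ is multiplicity free, it contains some $\chi=\chi_\gamma$. Thus the fibre
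\[
T=\bar M\Big/\sum_{x\in\g_2}(x-\chi(x))\bar M
\]
is nonzero and finite dimensional. It is a $\U(\lk)$-module because $\chi([\n_0^-,\g_2])=0$, and $\n_0^-$ acts on it nilpotently.

Let $R\subseteq\g_1$ be the radical of the form. It is $\n_0^-$-stable, and on $T$ its elements anticommute with all of $\g_1$. Hence $RT$ is a proper submodule, and $T'=T/RT$ is a nonzero $C_\gamma$-module. The operators $f-\pi(f)$ on $T'$, for $f\in\n_0^-$, commute with $C_\gamma$. It follows that they form a representation of $\n_0^-$, and that each is nilpotent, being a difference of commuting nilpotent operators. By Engel's theorem, the coinvariants of this representation are nonzero. They form a $C_\gamma$-module on which $\lk$ acts through $\pi$. Passing to a simple quotient gives a nonzero map $M\to S_\gamma$.

Finally, $\gamma$ is negative. Otherwise the root space $\g_\gamma$ would act locally nilpotently on $M$, while one of its elements acts as the identity on $S_\gamma$.

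(b)$\Leftrightarrow$(c). We have $M=\tilde F/\U(\g)\n^+_{>0}w$. The space $\n^+_{>0}w$ is stable under $\h+\n^+_{\le0}$, and the PBW theorem gives $\U(\g)=\U(\lk)\U(\n^-_{-1})\U(\h+\n^+_{\le0})$. Hence $M=\tilde F/\U(\lk)Z$. Now apply Frobenius reciprocity.
\end{proof}

Suppose \Go{} fails and $\g\ne H(5)$. Table~\ref{table} then gives $a_2<0$ for $W(n)$ and $S(n)$, and $a_2<d$ for $H(n)$. So $\dim\n^-_{-1}\le1$, and the system has the following simple form. We extend $\pi|_\lk$ to a linear map $\pi_\lambda$ on $\g_{\ge0}$ that equals $\lambda$ on $\h$ and vanishes on $\n_0^+$.

\begin{cor}\label{cor:spin}
Suppose $\n^-_{-1}=0$. Then $K(\lambda)$ is infinite dimensional if and only if, for some negative $\gamma\in\Gamma$, there is a nonzero $s\in S_\gamma$ with
\begin{equation}\label{eq:s}
\pi(x)s=0\quad(x\in\n^+_{>0}),\qquad \pi(f_\alpha)^{\lambda(h_\alpha)+1}s=0\quad(\alpha\text{ simple}).
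\end{equation}
Suppose instead that $\n^-_{-1}=\Bbbk\partial$, where $\partial$ has $\h$-weight $-\e_1$. Then $K(\lambda)$ is infinite dimensional if and only if, for some negative $\gamma\in\Gamma$, there is a nonzero pair $(s,s')\in S_\gamma^2$ satisfying \eqref{eq:s} and
\begin{equation}\label{eq:s'}
\pi(x)s'=\pi_\lambda([x,\partial])s\quad(x\in\n^+_{>0}),\qquad \pi(f_\alpha)^{(\lambda-\e_1)(h_\alpha)+1}s'=0\quad(\alpha\text{ simple}).
\end{equation}
\end{cor}

\begin{proof}
As an $\n_0^-$-module, $L_0(\mu)$ is generated by its highest-weight vector, subject only to the relations $f_\alpha^{\mu(h_\alpha)+1}=0$ \cite[21.4]{Hum}. In the first case $F=L_0(\lambda)$, and the claim is Theorem~\ref{thm:spin}(c).

In the second case $F=L_0(\lambda)\oplus F_{-1}$, where $F_{-1}$ is the quotient of $\g_{-1}\otimes L_0(\lambda)$ by the $\lr$-submodule generated by $\n^+_{-1}\otimes w$. It is generated by the highest-weight vector $\partial w$ of weight $\lambda-\e_1$. If this weight is not dominant, then $F_{-1}=0$, and \eqref{eq:s'} also forces $s'=0$. If it is dominant, then $F_{-1}=L_0(\lambda-\e_1)$. Indeed, this module is a summand of $\g_{-1}\otimes L_0(\lambda)$, and all weights of $\n^+_{-1}\otimes w$ are higher than $\lambda-\e_1$. Lastly, $Z$ is spanned by the vectors $xw$ and $x\partial w-[x,\partial]w$ for $x\in\n^+_{>0}$. Take $s$ and $s'$ to be the images of $w$ and $\partial w$.
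\end{proof}

\subsection{Solving the system}

We use standard facts on spinors. Suppose $V_\gamma=L\oplus L'$ with $L$ and $L'$ isotropic. Then the vectors killed by $L$ form a line $\Bbbk s_0$, and $S_\gamma=\Lambda(L')s_0$. A nilpotent element of $\lie{so}(V_\gamma)$ that preserves $L$ kills $s_0$. An element of rank $2r$ that maps $L$ to $L'$ and kills $L'$ acts as a $2$-form of rank $2r$, so its $k$-th power kills $s_0$ exactly when $k>r$.

For $W(n)$ and $S(n)$, write $f_j=\xi_{j+1}\partial_j$. The possible elements of $\Gamma$ are $\gamma_1=\e_1+\e_2$, for $W(n)$ only, and $\gamma_2=\e_1+\e_2+\e_3-\e_n$, for $n\ge4$.

The functional $\chi_{\gamma_1}(x)$ is the coefficient of $\xi_1\xi_2$ in $\dive x$. By \eqref{eq:div}, the weights of $V_{\gamma_1}$ come in the dual pairs $\e_1+\e_2-\e_j$ and $\e_j$, for $2\le j\le n$. For diagonal elements $H,H'\in\h$ with $\e_1(H)=\e_2(H')=0$, it also gives
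\begin{equation}\label{eq:pair}
\chi_{\gamma_1}([\xi_1H,\xi_2H'])=\pm\bigl(\e_2(H)\tr H'-\e_1(H')\tr H\bigr).
\end{equation}
So the weights $\e_1$ and $\e_2$ have multiplicity two in $V_{\gamma_1}$.

The functional $\chi_{\gamma_2}(x)$ is the coefficient of $\xi_1\xi_2\xi_3$ in $x(\xi_n)$. From $[x,y](\xi_n)=x(y(\xi_n))+y(x(\xi_n))$ we see that the weights of $V_{\gamma_2}$ come in the dual pairs
\[
\beta_{ij}=\e_i+\e_j-\e_n,\qquad\beta'_{ij}=\gamma_2-\beta_{ij}\qquad(1\le i\le3,\ 4\le j\le n),
\]
each with multiplicity one.

\begin{prop}\label{prop:W}
Let $\g=W(n)$, $n\ge3$. Suppose that \G{} holds and \Go{} fails, that is, $a_1>0>a_1+a_2$. For $\lambda=(\lambda_1,\dots,\lambda_n)\in P^+$, the module $K(\lambda)$ is infinite dimensional if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $\lambda_1-\lambda_2\ge2$;
\item[(b)] $\lambda_1-\lambda_2=1$ and $\lambda_3=\dots=\lambda_n$;
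\item[(c)] $n=4$, $a_1+a_2+a_3<a_4$, and $\lambda=(c+1,c,c,-c)$ for some $c$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Corollary~\ref{cor:spin} with $\partial=\partial_1$. Let $\lie{gl}(n-1)$ be spanned by the $\xi_i\partial_j$ with $i,j\ge2$, and let $\h_1$ be its diagonal subalgebra. For $X\in\lie{gl}(n-1)$ we have $[\xi_1X,\partial_1]=X$.

Fix a negative $\gamma\in\Gamma$; note that $\gamma_1$ is negative. In each dual pair of weights of $V_\gamma$, exactly one involves $\e_1$. It has the form $\e_1+\e_i-\e_j$ with $i\le j$, so its $\eta$-value is at least $a_1$. Its partner $\beta'$ therefore satisfies
\begin{equation}\label{eq:neg}
\eta(\beta')+a_1\le\eta(\gamma)<0 .
\end{equation}
Let $L$ and $L'$ be spanned by the weight spaces of the first and second kind. Then $L$ is the image of $\n^+_1$, and it is also the image of $\xi_1\lie{gl}(n-1)$. So the $f_j$ with $j\ge2$ kill $s_0$.

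The element $f_1$ maps $L$ to $L'$ and kills $L'$. Let $2r$ be its rank. For $\gamma_1$, it acts as a $2$-form on the two-dimensional space of weight $\e_2$, nonzero by \eqref{eq:pair}, so $r=1$. For $\gamma_2$, it maps $\beta_{1j}$ to $\beta_{2j}$ and $\beta'_{2j}$ to $\beta'_{1j}$, so $r=n-3$.

Put $m=\lambda_1-\lambda_2$. A nonzero solution with $s=0$ has $s'\in\Bbbk s_0$, and it exists exactly when $m>r$. This gives (a). A solution with $s\ne0$ has $s\in\Bbbk s_0$ and requires $m\ge r$. It remains to treat $m=r=1$ and $s=s_0$.

Taking $x=\xi_1H$ with $H\in\h_1$ in \eqref{eq:s'} gives $\pi(\xi_1H)s'=\lambda(H)s_0$. So $\lambda(H)=0$ whenever $\xi_1H$ is in the radical. Equivalently, there is $y\in\g_1$ of weight $\gamma-\e_1$ with
\begin{equation}\label{eq:y}
\lambda(H)=\chi_\gamma([\xi_1H,y])\qquad(H\in\h_1).
\end{equation}
For $\gamma_1$, by \eqref{eq:pair}, this says that $\lambda|_{\h_1}$ is a combination of $\e_2$ and $\tr$, which is (b). For $\gamma_2$ we have $n=4$ and $y\in\Bbbk\xi_2\xi_3\partial_4$. Then \eqref{eq:y} says that $\lambda|_{\h_1}$ is a multiple of $\e_2+\e_3-\e_4$, which is (c).

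Conversely, assume \eqref{eq:y} and put $s=s_0$, $s'=\bar ys_0$. Then \eqref{eq:s} holds, and so does the first equation of \eqref{eq:s'} for $x=\xi_1H$. Let $x\in\n^+_{>0}$ be a root vector of weight $\beta\ne\e_1$. Then $\pi(x)s'=\pi([x,y])s_0=0$ by weights. We check that $\pi_\lambda([x,\partial_1])s_0=0$ as well.
\begin{itemize}
\item If $x\in\g_1$, then $[x,\partial_1]$ is zero or a root vector of $\lie{gl}(n-1)$, because the roots $\e_j$ with $j\ge2$ are negative.
\item If $x\in\g_2$, then $\beta-\e_1$ is not a weight of $L'$, by \eqref{eq:neg}.
\item If $x\in\g_{\ge3}$, then $\beta-\e_1\ne\gamma$, because no root involves $2\e_1$.
\end{itemize}

We turn to the second equation of \eqref{eq:s'}. The $2$-form $\pi(f_1)$ is divisible by $\bar y$ when $\bar y\ne0$, so $\pi(f_1)s'=0$. For $j\ge2$, identify $L'=L^*$ with a subspace of $\lie{gl}(n-1)^*\cong\lie{gl}(n-1)$, using the trace form. This identification commutes with $f_j$, and it sends $\bar y$ to $D=\operatorname{diag}(\lambda_2,\dots,\lambda_n)$. Since $[f_j,D]=(\lambda_j-\lambda_{j+1})f_j$, we have $(\ad f_j)^{\lambda_j-\lambda_{j+1}+1}D=0$. Hence $\pi(f_j)^{\lambda_j-\lambda_{j+1}+1}s'=0$.
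\end{proof}

\begin{ex}\label{ex:S}
Let $\g=S(n)$ and $4\le k\le n-2$. Choose $a_1,\dots,a_k$ close to $-2$ and $a_{k+1},\dots,a_n$ close to $-5$. Then \G{} holds, \Go{} fails, and $\n^-_{-1}=0$. The space $\n^+_{>0}$ is spanned by the $\xi_i\xi_j\partial_l$ with $i<j\le k<l$. Here $X^+=P^+$, since $\U(\lk)Z$ lies in positive degrees.

The image $L$ of $\n^+_{>0}$ in $V_{\gamma_2}$ has the weights $\beta_{ij}$ with $j\le k$ and $\beta'_{ij}$ with $j>k$. So it is maximal isotropic. Every $f_j$ with $j\ne k$ preserves $L$. The element $f_k$ maps $\beta_{ik}$ to $\beta_{i,k+1}$ and $\beta'_{i,k+1}$ to $\beta'_{ik}$, and it kills the other weight spaces. It thus has rank $6$. By Corollary~\ref{cor:spin},
\[
\dim K(\lambda)<\infty\iff\lambda_k-\lambda_{k+1}\le2 .
\]
\end{ex}

\section{The structure of global Weyl modules}

We first show that \G{} is what allows one to replace $A$ by a finite-dimensional quotient. The two parts of the next lemma sharpen the arguments of \cite[Lemma~8.11 and Theorem~8.13(4)]{BCM}.

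\begin{lemma}\label{lem:G}
Let $M=W_A^\loc(\psi)$.
\begin{enumerate}
\item If \G{} holds, then $(\g\otimes I)M=0$ for some ideal $I\subseteq A$ of finite codimension.
\item If \G{} fails, $\dim A=\infty$ and $M\ne0$, then $M$ is infinite dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\lie a$ be the set of $x\in\g$ such that $(x\otimes I)w=0$ for some ideal $I$ of finite codimension. Products of such ideals have finite codimension, so $\lie a$ is a subalgebra. It is normalized by $\h$ and contains $\n^+$. It contains $\lr'$ by \eqref{eq:even}. Hence $\lie a+\h$ is a subalgebra containing $\lr+\n^+$, and so it equals $\g$. As $\h$ is abelian, $\g=[\g,\g]\subseteq\lie a$. One ideal $I$ now serves for a whole basis of $\g$. The ideal $\g\otimes I$ kills $w$, and hence kills $M$.

(2) Let $\lie p\ne\g$ be the subalgebra generated by $\lr$ and $\n^+$. All defining relations of $M$ lie in $\U(\lie p\otimes A)$, so $M$ is induced from a nonzero $\lie p\otimes A$-module. Since $(\g/\lie p)\otimes A$ is infinite dimensional, the claim follows from the PBW theorem.
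\end{proof}

The next proposition removes nilpotent coefficients.

\begin{prop}\label{prop:nil}
Let $B$ be finite dimensional and local, and let $\lambda\in P^+$. Then $W_B^\loc(\lambda\otimes\ev)$ is finite dimensional if and only if $K(\lambda)$ is.
\end{prop}

\begin{proof}
Put $M=W_B^\loc(\lambda\otimes\ev)$, so that $M/(\g\otimes\m)M=K(\lambda)$. This proves one implication. For the other, suppose $K(\lambda)$ is finite dimensional. By Lemma~\ref{lem:FK}, we may assume that $\g$ is of graded Cartan type. Then
\[
M=\U(\g_{>0}\otimes B)\,\Lambda(\g_{-1}\otimes B)\,\U(\lr\otimes B)w
\]
is graded, its degrees are bounded below, and its components are finite dimensional by \eqref{eq:even}.

The ideal $\lr'\otimes\m=[\lr'\otimes B,\lr'\otimes\m]$ lies in the nilpotent radical of $\lr'\otimes B$, so it acts nilpotently on every finite-dimensional $\lr'\otimes B$-module. The centre of $\lr$, tensored with $\m$, kills $\U(\lr\otimes B)w$. So the elements of $\lr\otimes\m$ are nilpotent on $\U(\lr\otimes B)w$. They are also $\ad$-nilpotent, hence nilpotent on each component of $M$.

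Lemma~\ref{lem:odd}, applied to $\g\otimes\m$, shows that $M/(\g_{\bar0}\otimes\m)M$ is finite dimensional. This space is the space of $\lr\otimes\m$-coinvariants of $\bar M=M/(\lu\otimes\m)M$. By Engel's theorem, each nonzero component of $\bar M$ has nonzero coinvariants. Thus $\bar M$ has finitely many nonzero components, and it is finite dimensional.

Now apply Lemma~\ref{lem:trace} to the nilpotent Lie algebra $\lie l=\lr\otimes\m+\lu\otimes B$ and its ideal $\lie i=\lu\otimes\m=[\lr\otimes\m,\lu]$.
\end{proof}

\begin{thm}\label{thm:global}
Let $A$ be infinite dimensional and $\lambda\in X^+$. Then $W_A(\lambda)$ is a finitely generated right $\fA_\lambda$-module if and only if \G{} holds and $K(\lambda)$ is finite dimensional.
\end{thm}

\begin{proof}
Suppose $W_A(\lambda)$ is finitely generated, and let $\m$ be a maximal ideal of $A$. By \eqref{eq:fibre}, $W_A^\loc(\lambda\otimes\ev_\m)$ is finite dimensional. It has $K(\lambda)\ne0$ as a quotient. So $K(\lambda)$ is finite dimensional, and \G{} holds by Lemma~\ref{lem:G}(2).

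For the converse, choose a surjection from a polynomial algebra $P$ onto $A$. It induces a surjection $W_P(\lambda)\to W_A(\lambda)$ compatible with the right actions. So we may assume $A=P$. Let $\m$ be the ideal of the origin. The module $W_P(\lambda)$ is graded by polynomial degree, and by \eqref{eq:fibre} we have an isomorphism of graded modules
\[
W_P(\lambda)\big/W_P(\lambda)\cdot(\h\otimes\m)\cong W_P^\loc(\lambda\otimes\ev_\m).
\]
The set of $a\in P$ such that $\g\otimes a$ kills this module is a graded ideal. It has finite codimension by Lemma~\ref{lem:G}(1), so it contains some $\m^N$. By Proposition~\ref{prop:nil} with $B=P/\m^N$, the module is finite dimensional. Since $\h\otimes\m$ lies in positive degrees, homogeneous lifts of a homogeneous basis generate $W_P(\lambda)$ over $\fA_\lambda$.
\end{proof}

Condition $(\lie C2)$ of \cite{BCM} says that $\n^-_{\bar0}\subseteq\lr$ and that a lowest root vector $x_\theta^-$ lies in $\lr$. The first part gives \Go. For simple $\g$ the second gives \G, because $\g=\U(\n^+)x_\theta^-$. So Theorem~\ref{thm:global} contains \cite[Theorem~7.6]{BCM}.

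\section{Local Weyl modules}

It remains to treat highest weights that are not sums of evaluations. In case (3) of the main theorem, these occur only for $W(n)$. The use of the form $\phi(bb')$ below is related to the analysis of Kac-like modules in \cite{CM}.

\begin{lemma}\label{lem:nonev}
Let $\g$ satisfy \G{} but not \Go, and let $B$ be finite dimensional and local. If $W_B^\loc(\psi)\ne0$ and $\psi(\h\otimes\m)\ne0$, then $W_B^\loc(\psi)$ is infinite dimensional.
\end{lemma}

\begin{proof}
As in the proof of Proposition~\ref{prop:nil}, $\lr'\otimes\m$ acts nilpotently on $\U(\lr\otimes B)w$. So $\psi$ vanishes on $(\h\cap\lr')\otimes\m$, and $\lr$ is not semisimple. Hence $\g=W(n)$, with $a_1>0>a_1+a_2$.

Put $\phi(b)=\psi(\xi_2\partial_2\otimes b)$. Then $\psi=\mu\otimes\ev+\tr\otimes\phi$ for some $\mu\in P^+$, and $\phi(\m)\ne0$. Let $\bar B$ be the quotient of $B$ by the kernel of the form $\phi(bb')$, and let $\bar\m$ be its maximal ideal. Then $\ell=\dim\bar B\ge2$. The annihilator $J$ of $\bar\m$ is the orthogonal complement of $\bar\m$, so it is a line, and $J\subseteq\bar\m$.

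We first show that $\mu-\ell\e_1\in P^+$. Let $b_1,\dots,b_\ell\in B$ lift a basis of $\bar B$, and put
\[
u=(\partial_1\otimes b_1)\cdots(\partial_1\otimes b_\ell)w .
\]
The elements $\xi_1\xi_2\partial_2\otimes b_i$ kill $w$, and $[\xi_1\xi_2\partial_2,\partial_1]=\xi_2\partial_2$ commutes with $\partial_1$. So their product sends $u$ to $\pm\det(\phi(b_ib_j))\,w\ne0$. Also $\n_0^+u=0$, because $[\n_0^+,\partial_1]\subseteq\n^+_{-1}$. Hence the weight of $u$ is dominant, which proves the claim.

Now consider the subalgebra
\[
\lie S=(\g_{-1}\otimes J)\oplus\bigl((\g_0+S(n)_{>0})\otimes1\bigr)\oplus(\g_{\ge0}\otimes\bar\m)\subseteq\g\otimes\bar B .
\]
The only positive root space on which $\dive$ is nonzero is that of $\e_1$. So $\lie S$ contains $(\lr+\n^+_{\bar0})\otimes\bar B$. It does not contain $\g_2\otimes1$. The weights of $(\n^+\otimes\bar B)/\lie S^+$ are $\e_1$, once, and $-\e_2,\dots,-\e_n$, each $\ell-1$ times. Their sum is $\sigma=\ell\e_1-(\ell-1)\tr$, so $\mu-\sigma\in P^+$.

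Let $\lie S$ act on $E=L_0(\mu-\sigma)$ as follows. The components of nonzero degree act by zero, and $x\otimes b\in\g_0\otimes\bar B$ acts as $\ev(b)x+\phi(b)\tr x$. This is a representation, since $[\lie S_{-1},\lie S_1]\subseteq\lie{sl}(n)\otimes J$ acts by zero. By Lemma~\ref{lem:sing}, $W_{\bar B}^\loc(\psi)$ is infinite dimensional. It is a quotient of $W_B^\loc(\psi)$.
\end{proof}

\begin{thm}\label{thm:local}
Let $A$ be infinite dimensional and suppose that $W_A^\loc(\psi)\ne0$.
\begin{enumerate}
\item If \G{} fails, then $W_A^\loc(\psi)$ is infinite dimensional.
\item If \G{} and \Go{} hold, then $W_A^\loc(\psi)$ is finite dimensional.
\item If \G{} holds and \Go{} fails, then $W_A^\loc(\psi)$ is finite dimensional if and only if $\psi=\sum_i\lambda_i\otimes\ev_{\m_i}$ for distinct maximal ideals $\m_i$, with every $K(\lambda_i)$ finite dimensional.
\end{enumerate}
\end{thm}

\begin{proof}
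Part (1) is Lemma~\ref{lem:G}(2). Assume \G{} and take $I$ as in Lemma~\ref{lem:G}(1). Then $\psi(\h\otimes I)=0$ and $W_A^\loc(\psi)=W_{A/I}^\loc(\psi)$. Part (2) follows from Lemma~\ref{lem:FK}.

For (3), write $A/I=B_1\times\dots\times B_k$ with each $B_i$ local, and let $\psi_i$ be the restriction of $\psi$ to $\h\otimes B_i$. We use the familiar tensor product decomposition (cf.\ \cite[Theorem~4.15]{CLS})
\[
W_A^\loc(\psi)\cong W_{B_1}^\loc(\psi_1)\otimes\dots\otimes W_{B_k}^\loc(\psi_k).
\]
To prove it, note that by \eqref{eq:even} the vector $w$ satisfies the defining relations of each $W_{B_i}^\loc(\psi_i)$. Together these relations present the tensor product. Conversely, they imply the relations of $W_A^\loc(\psi)$ by the binomial theorem.

All the factors are nonzero, so the product is finite dimensional exactly when each factor is. By Lemma~\ref{lem:nonev} and Proposition~\ref{prop:nil}, the $i$-th factor is finite dimensional exactly when $\psi_i=\lambda_i\otimes\ev$ with $K(\lambda_i)$ finite dimensional. Terms with $\lambda_i=0$ do not matter, since $K(0)=\Bbbk$ under \G.
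\end{proof}

Combining Theorems~\ref{thm:global} and~\ref{thm:local} with Proposition~\ref{prop:allkac} gives the following.

\begin{cor}
For infinite-dimensional $A$, the following are equivalent:
\begin{enumerate}
\item all local Weyl modules are finite dimensional;
\item all global Weyl modules are finitely generated over the algebras $\fA_\lambda$;
\item the triangular decomposition satisfies both conditions in Table~\ref{table}.\qed
\end{enumerate}
\end{cor}

We end by comparing these results with the two conditions stated in \cite[Theorem~8.13]{BCM} for $\lie p(n)$ and Cartan type.

\begin{ex}
A triangular decomposition is called parabolic in \cite{BCM} if $\lr+\n^+$ is a proper subalgebra. Part (4) of that theorem shows that local Weyl modules are then infinite dimensional. This does not cover all failures of \G. For $\lie p(n)$ with $a_n+a_{n+1}>0>a_{n+1}$, the space $\n^+\cap\g_1$ is neither $0$ nor $\g_1$, so the decomposition is not parabolic. Still \G{} fails, and every nonzero local Weyl module is infinite dimensional when $A$ is.
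\end{ex}

\begin{ex}\label{ex:counter}
Part (3) of that theorem asserts that $W_A^\loc(\psi)$ is finite dimensional whenever $x_\theta^-$ lies in the $\lr$-submodule of $\g$ generated by $\{x\mid(x\otimes A)w=0\}$. Take $\g=W(3)$ and $(a_1,a_2,a_3)=(1,-3,-5)$. The lowest root vector is $x_\theta^-=\xi_2\xi_3\partial_1$. It lies in the irreducible $\lr$-module $S(3)_1$, which contains $\xi_1\xi_2\partial_3\in\n^+$. So the hypothesis holds for every $\psi$.

However, $K(2\e_1)$ is infinite dimensional by Proposition~\ref{prop:W}, and it is a quotient of $W_A^\loc(2\e_1\otimes\ev_\m)$. The assertion therefore fails for this decomposition. It becomes correct if \Go{} is added: its hypothesis yields an ideal $I$ as in Lemma~\ref{lem:G}(1) \cite[Lemma~8.11]{BCM}, and then Lemma~\ref{lem:FK} applies.

This decomposition is not parabolic and has $\n^-_{\bar0}\not\subseteq\lr$. It thus also supplies the example sought in \cite[Example~4.7]{BCM}.
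\end{ex}

\end{document}
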